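\documentclass[10pt]{article}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}


\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\mG{\mathbb{G}}
\def\mD{\mathbb{D}}
\def\mA{\mathbb{A}}
\def\mK{\mathbb{K}}
\def\mE{\mathbb{E}}
\def\CR{{\cal R}}
\def\CI{{\cal I}}
\def\CL{{\cal L}}
\def\CZ{{\cal Z}}
\def\CB{{\cal B}}
\def\Aut{{\rm Aut}}
\def\Sym{{\rm Sym}}
\def\Alt{{\rm Alt}}
\def\Lip{{\rm Lip}}
\def\Leb{{\rm Leb}}
\def\ind{{\rm ind}}
\def\Ind{{\rm Ind}}
\def\rk{{\rm rk}}
\def\cost{{\rm cost}}
\def\e{\varepsilon}
\def\ra{\rightarrow}

\begin{document}

\title{The abelianization and the topological rank of the $L^1$ full group\\ of a locally compact group action}
\author{Claude}
\date{Autonomous unpublished manuscript}

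\maketitle

\begin{abstract}
Let $\mG$ be the $L^1$ full group of a probability measure-preserving action, with uncountable orbits, of a locally compact Polish normed group, and let $\mD$ be the closure of its commutator subgroup. It is proved that $\mG/\mD$ is a Banach space whose norm is computed by the {\em indices} of Lipschitz cocycles. The least numbers of topological generators of the two groups are
$$\rk(\mD)=2,\qquad \rk(\mG)=\max\{2,\,1+\dim \mG/\mD\}.$$
The acting group need not be amenable. The space $\mG/\mD$ is found explicitly for free actions of connected nilpotent Lie groups. In particular, for a free action of $\R^r$ with $n$ ergodic components, $\mD$ is the kernel of the index map and $\rk(\mG)=rn+1$. The case $r=1$ of this formula is a conjecture of Le Ma\^{\i}tre and Slutsky.
\end{abstract}

\section{Introduction}

Throughout, $G$ is a locally compact Polish group; $|\cdot|$ is a {\em compatible norm} on $G$, i.e. $(g,h)\mapsto|gh^{-1}|$ is a metric that defines the topology of $G$; $(X,\mu)$ is a standard probability space with a Borel measure-preserving action of $G$ {\em whose orbits are uncountable}; $\CR\subseteq X\times X$ is the orbit equivalence relation; and
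$$d(x,y):=\inf\{|g| \, : \, gx=y\},\qquad (x,y)\in\CR .$$
For example, any free action of a non-discrete group $G$ is allowed. Measure-preserving bijections that agree almost everywhere are identified, and they form the group $\Aut(X,\mu)$. The {\em topological rank} $\rk(H)$ of a topological group $H$ is the least number of elements that generate a dense subgroup.

\medskip

{\it Definition}, \cite{LMS}. The {\em $L^1$ full group} $\mG$ of the action consists of all $T\in\Aut(X,\mu)$ such that $Tx\in Gx$ for almost all $x$ and
$$\|T\|:=\int_X d(x,Tx)\,d\mu(x)<\infty .$$

The norm $\|\cdot\|$ makes $\mG$ a Polish group, \cite{LMS}. Let $\mD$ be the closure of the commutator subgroup of $\mG$. The {\em topological abelianization} $\mA:=\mG/\mD$ is written additively. It carries the quotient norm $\|[T]\|:=\inf_{S\in\mD}\|TS\|$, where $[T]$ is the class of $T$.

\medskip

{\it Example}. Let $G=\R^r$, with the Euclidean norm, act freely, and let $\CI$ be the $\sigma$-algebra of invariant Borel sets. For $T\in\mG$, write $Tx=x+\rho_T(x)$. The mean displacement
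$$\Ind:\mG\ra L^1(X,\CI,\mu;\R^r),\qquad T\mapsto\mE(\rho_T\,|\,\CI),$$
is a continuous homomorphism, the {\em index map}. Its kernel contains $\mD$.

\medskip

{\bf Earlier results}. For actions of discrete groups, $L^1$ full groups were introduced by Le Ma\^{\i}tre \cite{LM1}. He showed that $\mD$ is the kernel of the index map for ergodic actions of $\Z$, and asked about several variables; see also \cite{LM2}. For non-discrete groups, the following is known.

\begin{theorem}\label{known}
{\rm (Le Ma\^{\i}tre and Slutsky, \cite[Section 1.1]{LMS})}
\begin{enumerate}
\item If $G$ is amenable then $\rk(\mD)=2$.
\item For a free action of $\R$, $\mD=\ker(\Ind)$.
\item For a free action of $\R$ with $n$ ergodic components, $n+1\leq\rk(\mG)\leq n+3$.
\end{enumerate}
\end{theorem}

They conjecture, in the same section, that the rank in statement 3 is always $n+1$. Their proof of statement 2 is specific to flows and goes through the Hopf decomposition of $T$ on each orbit. When the norm on $G$ is bounded, $\mG$ is the orbit full group of Carderi and Le Ma\^{\i}tre, who proved that it has rank 2 for free ergodic actions of non-discrete unimodular groups \cite{CLM}.

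We prove the conjecture, together with its analogue in all dimensions. Both are deduced from two theorems that hold for every $G$.

\medskip

{\bf Indices and the group $\mA$}. Let $\Lip$ be the set of all Borel functions $b:\CR\ra\R$ such that
$$b(x,z)=b(x,y)+b(y,z)\quad{\rm and}\quad |b(x,y)|\leq d(x,y)$$
whenever $x$, $y$, $z$ lie in one orbit. Each $b\in\Lip$ determines an {\em index}
$$\ind_b:\mG\ra\R,\qquad T\mapsto\int_X b(x,Tx)\,d\mu(x).$$
This is a homomorphism with $|\ind_b(T)|\leq\|T\|$. So it factors through $\mA$, and
\begin{equation}\label{easy}
|\ind_b(T)|\leq\|[T]\|.
\end{equation}

\begin{itemize}
\item (Theorem \ref{main}) {\em The normed group $\mA$ is a real Banach space, and $\|[T]\|=\max_{b\in\Lip}\ind_b(T)$. In particular, $\mD=\bigcap_{b\in\Lip}\ker(\ind_b)$.}
\item (Theorem \ref{nil}) {\em For a free action of $\R^r$, and more generally of a connected nilpotent Lie group $G$ with $\dim{\rm Hom}(G,\R)=r$, the index map induces an isometric isomorphism $\mA\simeq L^1(X,\CI,\mu;\R^r)$.}
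\item (Theorem \ref{kazh}) {\em If $G$ has property (T) then $\mG=\mD$.}
\end{itemize}

{\bf The topological rank}. The group $\mA$ turns out to be the only obstruction to generating $\mG$ by two elements.

\begin{itemize}
\item (Theorem \ref{rank}) $\rk(\mD)=2$ {\em and} $\rk(\mG)=\max\{2,1+\dim\mA\}$.
\item (Corollary \ref{conj}) {\em For a free action of $\R^r$, $r\geq1$, with $n$ ergodic components, $\rk(\mG)=rn+1$.}
\end{itemize}

A compatible norm on a Polish group is {\em maximal}, in the sense of Rosendal \cite{Ros}, if every other compatible norm is bounded above by an affine function of it. In \cite{LMS}, the norm $\|\cdot\|$ is shown to be maximal on $\mD$ for amenable groups, and on $\mG$ for flows. Here it is shown to be maximal on both groups for every $G$ (Corollary \ref{max}).

\medskip

{\bf Main ideas of the proofs}. Each orbit is cut into countably many bounded {\em cells}. The transformations that preserve all the cells form a subgroup $\mK$ of $\mD$. An element $T\in\mG$ has a {\em current} $m_T$, which records how much mass $T$ carries from one cell to another. The cells have no atoms, and this has two consequences: the current determines the double coset $\mK T\mK$, and currents can be divided into equal parts and added. So $\mA$ is a quotient of a vector space of currents. The indices then come from the Hahn--Banach theorem, in the way that Lipschitz functions arise in the Kantorovich--Rubinstein duality.

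For the rank, we show that $\mK$ and a single element with an everywhere positive current generate a closed subgroup containing $\mD$. Two generators of $\mK$ are then merged with two generators of $\mA$. Merging generators with disjoint supports is a familiar device for full groups, see \cite{LM0}. In our case the powers of an element of nonzero index go to infinity, and the factors are recovered by taking commutators.

Actions with countable orbits, such as the $\Z^r$-actions in the question of \cite{LM1}, are not covered by our results.

\section{Cells and the subgroup $\mK$}\label{CELLS}

In this section, the cells and the group $\mK$ are constructed, and a pair of topological generators of $\mK$ with prescribed supports is found (Proposition \ref{pair}).

\medskip

{\bf Diffuse maps}. Let $(Y,\eta)$ be a standard Borel space with a finite measure. A Borel map $p:Y\ra Z$ to a standard Borel space is called {\em diffuse} if almost all the conditional measures of $\eta$ on the fibres of $p$ have no atoms. Rokhlin's theorem \cite{Rok} says that, in this case, there is an isomorphism modulo null sets $(Y,\eta)\simeq(Z\times[0,1],\,p_*\eta\times\Leb)$ that turns $p$ into the first projection. Two consequences will be used repeatedly.

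\begin{itemize}
\item[(R1)] If $p:(Y,\eta)\ra Z$ and $p':(Y',\eta')\ra Z$ are diffuse and $p_*\eta=p'_*\eta'$ then there is a measure-preserving isomorphism $u:Y\ra Y'$ with $p'u=p$.
\item[(R2)] If $p$ is diffuse then every measure $\zeta\leq p_*\eta$ is equal to $p_*(\eta|_A)$ for some Borel set $A\subseteq Y$.
\end{itemize}

The stabilizers of the action are closed. The relation $\CR$ and the sets $\{d<t\}$ are projections of Borel sets with $\sigma$-compact sections. So $\CR$ and $d$ are Borel, by the Arsenin--Kunugui theorem \cite[18.18]{Kec}.

\begin{lemma}\label{diffuse}
Let $p$ be a Borel map, defined on a Borel subset of $(X,\mu)$, that takes only countably many values on each orbit. Then $p$ is diffuse.
\end{lemma}

{\it Proof}. The atoms of the conditional measures form a Borel set $A$ that meets each fibre, hence each orbit, in a countable set. So, for each $x$, the set $\{g:gx\in A\}$ is a countable union of cosets of the stabilizer of $x$. This stabilizer has uncountable index, so it is not open, and therefore it is Haar null. By Fubini's theorem, $\mu(A)=\mu(g^{-1}A)=0$ for almost all $g$. $\Box$

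\begin{lemma}\label{cells}
Let $\e>0$. There are a Borel set $C\subseteq X$ that meets each orbit in a countable set, and Borel maps $\pi:X\ra C$ and $\gamma:X\ra G$, defined almost everywhere, with the following properties.
\begin{enumerate}
\item $x=\gamma(x)\pi(x)$ and $|\gamma(x)|\leq\e$.
\item The equivalence relation $E:=\CR\cap(C\times C)$ is the orbit relation of a countable group $\Gamma$ of Borel automorphisms of $C$ that preserve the null sets of the measure $\nu:=\pi_*\mu$.
\end{enumerate}
\end{lemma}

{\it Proof}. By \cite{Kec92}, some Borel set meets every orbit in a nonempty countable set. Let $C'$ be the union of its translates by a countable dense subset of $G$. The Lusin--Novikov theorem \cite[18.10]{Kec} gives a Borel map $\pi:X\ra C'$ with $d(x,\pi(x))<\e$, and the Arsenin--Kunugui theorem gives $\gamma$.

By the Feldman--Moore theorem \cite{FM}, the restriction of $\CR$ to $C'$ is the orbit relation of a countable group $\{g_1,g_2,\ldots\}$ of Borel automorphisms. Put $\nu':=\sum_i2^{-i}(g_i)_*\nu$ and $C:=\{d\nu/d\nu'>0\}$. Then $\nu(C)=1$. A $\nu$-null subset of $C$ is $\nu'$-null, and so its saturation is $\nu$-null. A second application of the Feldman--Moore theorem, now on $C$, gives $\Gamma$. $\Box$

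\medskip

We fix $\e$, $C$ and $\pi$. The fibres of $\pi$ are the {\em cells}. By Lemma \ref{diffuse}, we may identify
$$(X,\mu)=(C\times[0,1],\,\nu\times\Leb),\qquad \pi(c,t)=c.$$
For $J\subseteq[0,1]$, let $X_J:=C\times J$.

\medskip

{\bf Permutations of intervals}. The group $\Aut[0,1]:=\Aut([0,1],\Leb)$ is Polish in the weak topology, which is defined by the metric $\delta(f,g):=\int_0^1|f(t)-g(t)|\,dt$. We regard the symmetric group $\Sym_N$ and the alternating group $\Alt_N$ as its subgroups: they permute $N$ equal intervals $I_1,\ldots,I_N$ by translations. The next lemma is a form of the Lax--Alpern approximation, see \cite{AP}.

\begin{lemma}\label{lax}
Let $O$ be a nonempty open subset of $\Aut[0,1]$. For all large $N$, the set $O$ contains an element of $\Alt_N$, an $(N-1)$-cycle that fixes $I_N$, and an $(N-1)$-cycle that fixes $I_1$.
\end{lemma}

{\it Proof}. Let $f\in O$. The matrix with entries $N\cdot\Leb(I_i\cap f^{-1}I_j)$ is doubly stochastic. By Birkhoff's theorem, it is an average of matrices of permutations $\tau\in\Sym_N$. The corresponding average of the numbers $\delta(f,\tau)$ is at most
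$$\frac1N+N\sum_{i=1}^N\int_{I_i}\int_{I_i}|f(t)-f(s)|\,ds\,dt,$$
which tends to $0$ since $f\in L^1$. So $f$ is close to some $\tau\in\Sym_N$. Multiplication by a transposition moves $\tau$ by at most $2/N$. Hence $\tau$ can be made even, or can be made to fix $I_N$.

In the second case, run through the numbers $i\leq N-2$, first the odd ones and then the even ones. Whenever $i$ and $i+1$ lie in different cycles of the permutation obtained so far, multiply it on the left by $(i,i+1)$. Each multiplication merges two cycles, so the result is an $(N-1)$-cycle. It is within $2/N$ of $\tau$. The case of $I_1$ is symmetric. $\Box$

\medskip

{\bf The group $\mK$}. Let $\mK:=\{k\in\Aut(X,\mu):\pi k=\pi\}$. Its elements have the form $k(c,t)=(c,k_c(t))$, so $\mK$ is the group of measurable maps $C\ra\Aut[0,1]$. We give it the topology of convergence in measure. It is a Polish group, and the maps with finitely many values are dense in it.

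Let $\mK_J$ be the closed subgroup of elements supported in $X_J$. If $J$ is an interval then $\mK_J\simeq\mK$, by rescaling. For $\tau\in\Sym_N$ and a Borel set $P\subseteq C$, let $\tau_P\in\mK$ be equal to $\tau$ over $P$ and to the identity elsewhere.

\begin{lemma}\label{K}
\begin{enumerate}
\item $\mK\subseteq\mG$, the inclusion is continuous, and $\|k\|\leq2\e$ for all $k\in\mK$.
\item The elements $\tau_P$ with $\tau\in\Alt_N$, where $N$ runs through any infinite set of positive integers, generate a dense subgroup of $\mK$.
\item The commutator subgroup of $\mK$ is dense in $\mK$. Hence $\mK\subseteq\mD$.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. For $k,l\in\mK$, we have $d(kx,lx)\leq|\gamma(kx)\gamma(lx)^{-1}|\leq2\e$. If $k_i\ra k$ in $\mK$ then $\gamma\circ k_i\ra\gamma\circ k$ in measure, by Lusin's theorem and because all these transformations preserve $\mu$. Therefore $\|k_ik^{-1}\|=\int d(k_ix,kx)\,d\mu\ra0$.

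2. Apply Lemma \ref{lax} to each value of a map $C\ra\Aut[0,1]$ with finitely many values.

3. The groups $\Alt_N$, $N\geq5$, are perfect. Now use statements 1 and 2. $\Box$

\begin{proposition}\label{pair}
There are elements $U\in\mK_{[0,2/3]}$ and $V\in\mK_{[1/3,1]}$ such that $U^2$ and $V^2$ generate a dense subgroup of $\mK$.
\end{proposition}

{\it Proof}. Let $O\subseteq\mK$ be open and nonempty. The pairs $(U,V)$ for which $\langle U^2,V^2\rangle$ meets $O$ form an open subset of $\mK_{[0,2/3]}\times\mK_{[1/3,1]}$. By Baire's theorem, it suffices to show that this subset is dense.

So let $(U',V')$ be a pair to be approximated, and let $W\in O$. We may assume that $U'$, $V'$ and $W$ are constant on each set of a finite Borel partition $C=P_1\sqcup\cdots\sqcup P_s$. Choose distinct large primes $p_i=2n_i-1$, $i=1,\ldots,s$, and put $N_i:=3n_i$. Apply Lemma \ref{lax} to the intervals $[0,2/3]$ and $[1/3,1]$, each cut into $2n_i$ parts. This gives $p_i$-cycles $u_i,v_i\in\Sym_{N_i}$ that are close to the values of $U'$ and $V'$ on $P_i$. The cycle $u_i$ moves the first $p_i$ intervals, and $v_i$ moves the last $p_i$ intervals. Let $U$ and $V$ take the values $u_i$ and $v_i$ on $P_i$.

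Since $2p_i>N_i$, the group $\langle u_i^2,v_i^2\rangle=\langle u_i,v_i\rangle$ is transitive. It is primitive, because the order of a transitive imprimitive group of degree $N_i$ has no prime divisor greater than $N_i/2$. By Jordan's theorem \cite[Theorem 13.9]{Wie}, a primitive group of degree $N$ that contains a cycle of prime length $p\leq N-3$ contains $\Alt_N$. As $u_i$ and $v_i$ are even, $\langle u_i^2,v_i^2\rangle=\Alt_{N_i}$.

Thus $\langle U^2,V^2\rangle$ is a subdirect product of the pairwise non-isomorphic simple groups $\Alt_{N_i}$, and so it is their full direct product. If the primes are large enough then, by Lemma \ref{lax}, this product contains an element so close to $W$ that it lies in $O$. $\Box$

\section{Currents, indices and the group $\mA$}\label{CURR}

In this section, the double cosets of $\mK$ in $\mG$ are described (Lemma \ref{coset}), and the group $\mA$ is found (Theorem \ref{main}).

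\medskip

{\bf Currents}. Let $E_2$ and $E_3$ be the sets of ordered pairs and ordered triples of distinct $E$-equivalent points. For $(c,c')\in E_2$, put $w(c,c'):=d(c,c')+2\e$. The image of a measure $m$ on $E_2$ under the flip $(c,c')\mapsto(c',c)$ is denoted by $m^t$.

\medskip

{\it Definition}. A {\em current} is a finite positive Borel measure $m$ on $E_2$ with the following properties: its two projections to $C$ are the same measure $\overline m$; $\overline m\leq M\nu$ for some constant $M$; and $\cost(m):=\int w\,dm<\infty$.

\medskip

Sums, positive multiples and flips of currents are currents. A current is called {\em elementary} if, for $q=2$ or $q=3$, it has the form
\begin{equation}\label{elem}
m=\sum_{i\in\Z/q\Z}({\rm pr}_i,{\rm pr}_{i+1})_*\eta
\end{equation}
for a finite measure $\eta$ on $E_q$. In particular, every symmetric current ($m=m^t$) is elementary.

For $T\in\mG$, let $m_T$ be the restriction to $E_2$ of the measure $(\pi,\pi T)_*\mu$ on $E$. Both projections of the latter measure are equal to $\nu$, and removing its diagonal part changes them in the same way. So $m_T$ is a current, and
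\begin{equation}\label{costT}
\overline{m_T}\leq\nu,\qquad\cost(m_T)\leq\|T\|+4\e .
\end{equation}
If $S$ and $T$ have disjoint supports then $m_{ST}=m_S+m_T$.

\begin{lemma}\label{coset}
Let $m$ be a current, and let $A\subseteq X$ be a Borel set with $\pi_*(\mu|_A)=\overline m$.
\begin{enumerate}
\item There is $T\in\mG$, supported in $A$, such that $m_T=m$ and $\|T\|\leq\cost(m)$.
\item If $m$ has the form (\ref{elem}) then one can take $T^q=1$.
\item If $S,T\in\mG$ and $m_S=m_T$ then $S\in\mK T\mK$.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. The space $(E_2\times[0,1],\,m\times\Leb)$ has two projections $p_1$, $p_2$ to $C$. Both are diffuse, with image measure $\overline m$. By (R1) and Lemma \ref{diffuse}, there are isomorphisms $u_1$, $u_2$ from this space to $A$ such that $\pi u_i=p_i$. Let $T$ be $u_2u_1^{-1}$ on $A$ and the identity elsewhere. Then $m_T=m$, and $d(x,Tx)\leq w(\pi x,\pi Tx)$ for $x\in A$.

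2. Give $E_q\times\Z/q\Z\times[0,1]$ the product of $\eta$, the counting measure and $\Leb$. The map $((c_j)_j,i,t)\mapsto c_i$ is diffuse, with image measure $\overline m$. By (R1), this space is isomorphic to $A$ over $C$. Transport the shift $i\mapsto i+1$ to $A$.

3. The maps $(\pi,\pi S)$ and $(\pi,\pi T)$ from $X$ to $E$ are diffuse, by Lemma \ref{diffuse}. Their image measures agree off the diagonal. They agree on the diagonal too, since both project to $\nu$. By (R1), there is $k\in\Aut(X,\mu)$ with $\pi k=\pi$ and $\pi Tk=\pi S$. Then $k$ and $TkS^{-1}$ belong to $\mK$. $\Box$

\medskip

By (R2), currents $m_1,\ldots,m_N$ with $\sum_i\overline{m_i}\leq\nu$ can be realized by transformations with disjoint supports. Similarly, a current with $\overline m\leq\Leb(J)\,\nu$ can be realized inside $X_J$.

\begin{lemma}\label{Phi}
There is an additive map $\Phi$ from currents to $\mA$ such that $\Phi(m_T)=[T]$ for all $T\in\mG$, $\|\Phi(m)\|\leq\cost(m)$ for all $m$, and $\Phi(m)=0$ for all elementary $m$.
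\end{lemma}

{\it Proof}. If $\overline m\leq\nu$, put $\Phi(m):=[T]$ where $m_T=m$. This is well defined by Lemma \ref{coset} and the inclusion $\mK\subseteq\mD$. Realization with disjoint supports shows that $\Phi(m+m')=\Phi(m)+\Phi(m')$ whenever $\overline m+\overline{m'}\leq\nu$. For an arbitrary current, put $\Phi(m):=N\Phi(m/N)$ with $N$ large. This does not depend on $N$ and is additive. The inequality follows from Lemma \ref{coset}.(1). If $m$ has the form (\ref{elem}) then $\Phi(m)=Nq\,\Phi(m/(Nq))=0$, by Lemma \ref{coset}.(2). $\Box$

\medskip

{\bf The vector spaces $\CZ$ and $\CB$}. Define a $\sigma$-finite measure $\omega$ on $E_2$ by
$$\omega(F):=\int_C\#\{c':(c,c')\in F\}\,d\nu(c).$$
A Borel set is $\omega$-null exactly when its first projection is $\nu$-null. So every current is absolutely continuous with respect to $\omega$. Let $\CL\simeq L^1(E_2,\frac12w\,\omega)$ be the Banach space of signed measures $z\ll\omega$ with $\|z\|:=\frac12\int w\,d|z|<\infty$. For a current $m$, put $\widehat m:=m-m^t\in\CL$. Let
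$$\CZ:=\{\widehat m:\ m\ \mbox{is a current}\},\qquad
\CB:=\{\widehat m:\ m\ \mbox{is a finite sum of elementary currents}\}.$$
Since $-\widehat m=\widehat{m^t}$, these are vector subspaces of $\CL$.

Let $z=\widehat m$. The measure $m\wedge m^t$ is a symmetric current. Hence the positive part $z^+=m-m\wedge m^t$ of $z$ is a current, with $\Phi(z^+)=\Phi(m)$ and $\cost(z^+)=\|z\|$. So the formula $\Psi(\widehat m):=\Phi(m)$ defines a surjective additive map $\Psi:\CZ\ra\mA$ that does not increase norms and vanishes on $\CB$. Therefore,
\begin{equation}\label{upper}
\|\Psi(z)\|\leq{\rm dist}(z,\CB),\qquad z\in\CZ .
\end{equation}

\begin{lemma}\label{dual}
Let $\ell$ be a linear functional on $\CZ$ of norm at most 1 that vanishes on $\CB$. Then $\ell=\ind_b\circ\Psi$ for some $b\in\Lip$.
\end{lemma}

{\it Proof}. Extend $\ell$ to $\CL$ by the Hahn--Banach theorem. Then $\ell(z)=\frac12\int\beta\,dz$ for a Borel function $\beta$ on $E_2$ with $|\beta|\leq w$. The elements of $\CZ$ are antisymmetric, so we may replace $\beta$ by its antisymmetric part. After this, $\ell(\widehat m)=\int\beta\,dm$. Put $\beta(c,c):=0$.

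We claim that $\beta$ is a cocycle outside a null set. Let
$$F:=\{(c_1,c_2,c_3)\in E_3:\ \beta(c_1,c_2)+\beta(c_2,c_3)+\beta(c_3,c_1)>0\}.$$
Suppose that the first projection of $F$ is not $\nu$-null. Then there are $g,h\in\Gamma$ and a Borel set $P$ of positive measure such that $(c,gc,hc)\in F$ for all $c\in P$. After shrinking $P$, we may assume that these triples have bounded diameter, and that $g_*(\nu|_P)$ and $h_*(\nu|_P)$ are bounded by a multiple of $\nu$. Let $\eta$ be the image of $\nu|_P$ under $c\mapsto(c,gc,hc)$. Then (\ref{elem}) is an elementary current $m$ with $\ell(\widehat m)>0$, a contradiction.

So the first projection of $F$ is null, and so is its saturation. Redefine $\beta$ to be zero on this saturation. Now $F$ is empty. By antisymmetry, $\beta(c_1,c_3)=\beta(c_1,c_2)+\beta(c_2,c_3)$ for all equivalent $c_1,c_2,c_3$.

We pass from $C$ to $X$ by McShane's extension formula. On an orbit that meets $C$, choose a point $c_0\in C$ and put
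$$\varphi(x):=\inf_{c\in C\cap Gx}\bigl(\beta(c_0,c)+d(c,x)\bigr),\qquad b(x,y):=\varphi(y)-\varphi(x).$$
On the remaining orbits, put $b:=0$. For every $c'\in C\cap Gx$, the bound $|\beta|\leq d+2\e$ and the triangle inequality give
\begin{equation}\label{mcs}
-d(c',x)-2\e\leq\varphi(x)-\beta(c_0,c')\leq d(c',x).
\end{equation}
Thus $\varphi$ is finite, and it is 1-Lipschitz as an infimum of 1-Lipschitz functions. A change of $c_0$ adds a constant to $\varphi$. Hence neither $b$ nor the function $f(x):=\varphi(x)-\beta(c_0,\pi x)$ depends on $c_0$. Both are Borel, by the Lusin--Novikov theorem. So $b\in\Lip$, and $|f|\leq3\e$ by (\ref{mcs}). For $T\in\mG$,
$$\ind_b(T)=\int_X\bigl(\beta(\pi x,\pi Tx)+f(Tx)-f(x)\bigr)\,d\mu=\int\beta\,dm_T=\ell(\widehat{m_T}).$$
Every element of $\CZ$ is an integer multiple of some $\widehat{m_T}$, and the lemma follows. $\Box$

\begin{theorem}\label{main}
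\begin{enumerate}
\item $\|[T]\|=\max_{b\in\Lip}\ind_b(T)$ for all $T\in\mG$. In particular, $\mD=\bigcap_{b\in\Lip}\ker(\ind_b)$.
\item The normed group $\mA$ is the additive group of a real Banach space.
\item Every continuous homomorphism $\mG\ra\R$ is a scalar multiple of an index.
\end{enumerate}
\end{theorem}

{\it Proof}. 1. Let $z\in\CZ$. By the Hahn--Banach theorem, there is a functional $\ell$ as in Lemma \ref{dual} with $\ell(z)={\rm dist}(z,\CB)$. Let $b$ be the corresponding cocycle. By (\ref{easy}) and (\ref{upper}),
$${\rm dist}(z,\CB)=\ind_b(\Psi(z))\leq\|\Psi(z)\|\leq{\rm dist}(z,\CB).$$
So equality holds throughout. Take $z=\widehat{m_T}$.

2. By these equalities, $\Psi$ identifies $\mA$ isometrically with the normed vector space $\CZ/(\CZ\cap\overline{\CB})$. The group $\mA$ is Polish, being a quotient of a Polish group by a closed normal subgroup. An invariant compatible metric on an abelian Polish group is complete.

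3. Such a homomorphism induces a continuous additive, hence bounded linear, functional on $\mA$. Compose it with $\Psi$, rescale, and apply Lemma \ref{dual}. $\Box$

\begin{corollary}\label{max}
For every $\lambda>0$, each $T\in\mG$ is a product of at most $\|T\|/\lambda+5$ elements of norm at most $\lambda$. If $T\in\mD$ then the factors can be chosen in $\mD$. Consequently, the norm $\|\cdot\|$ is maximal on $\mG$ and on $\mD$.
\end{corollary}

{\it Proof}. Use cells with $\e=\lambda/2$, and let $N:=\lceil\|T\|/\lambda\rceil+2$. Realize the current $m_T/N$ by elements $T_1,\ldots,T_N$ with disjoint supports. By (\ref{costT}) and Lemma \ref{coset}, $\|T_i\|\leq\lambda$ and $T=kT_1\cdots T_Nk'$ for some $k,k'\in\mK$. The norms of $k$ and $k'$ are at most $\lambda$, by Lemma \ref{K}.(1). Since $N[T_i]=[T]$ and $\mA$ is torsion-free, all the factors lie in $\mD$ if $T$ does.

Any other compatible norm $\|\cdot\|'$ is at most 1 on the $\lambda$-ball, for some $\lambda>0$. Then $\|T\|'\leq\|T\|/\lambda+5$. $\Box$

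\section{Topological generators for the groups $\mG$ and $\mD$}\label{GEN}

In this section, the ranks of $\mG$ and $\mD$ are found (Theorem \ref{rank}). The first lemma is contained in \cite{LMS}. With currents it has a short proof, which we include.

\begin{lemma}\label{inv}
The closed subgroup $H$ generated by the involutions of $\mG$ contains $\mD$.
\end{lemma}

{\it Proof}. The subgroup $H$ is normal, and it contains $\mK$ by Lemma \ref{K}. For $T\in\mG$, realize $m_T/2$ by an element $T_1$ supported in $X_{[0,1/2]}$ and by an element $T_2$ supported in $X_{[1/2,1]}$. By Lemma \ref{coset}.(3), $T\equiv T_1T_2\equiv T_1^2\equiv T_2^2$ modulo $H$. So any two elements of $\mG/H$ have representatives with disjoint supports, and $\mG/H$ is abelian. $\Box$

\medskip

A current $m$ is called {\em full} if $\omega\ll m$. There is a full symmetric current $s$. Indeed, $E_2$ is covered by countably many sets $\{(c,g_jc):c\in P_j\}\subseteq E_2$, where $g_j\in\Gamma$, such that $w$ is bounded on each of them and $(g_j)_*(\nu|_{P_j})$ is bounded by a multiple of $\nu$. Let $\eta_j$ be the image of $\nu|_{P_j}$ on the $j$th set. Then $s:=\sum_j\lambda_j(\eta_j+\eta_j^t)$ is such a current if the numbers $\lambda_j>0$ decrease fast enough.

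\begin{proposition}\label{link}
Suppose that $T\in\mG$ has a full current and is the identity on $X_J$, for an interval $J$ of length $\lambda>0$. Then the closed subgroup generated by $\mK$ and $T$ contains $\mD$.
\end{proposition}

{\it Proof}. By Lemma \ref{inv}, it suffices to show that this subgroup contains every involution $\sigma\in\mG$. Write the support of $\sigma$ as $A\sqcup\sigma A$, and let $A_0:=\{x\in A:\pi\sigma x=\pi x\}$.

The map $p:=(\pi,\pi\sigma):A\setminus A_0\ra E_2$ is diffuse. Its image measure is absolutely continuous with respect to $\omega$, so it has a finite density $f$ with respect to $m_T$. Identify $A\setminus A_0$ with $E_2\times[0,1]$ by Rokhlin's theorem. Cut each fibre into consecutive intervals of length $\lambda/(1+f)$, the last one possibly shorter. This gives a Borel partition $A\setminus A_0=\bigsqcup_{j\geq1}A_j$ such that
\begin{equation}\label{small}
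p_*(\mu|_{A_j})\leq\lambda\,m_T,\quad\mbox{and hence}\quad\pi_*(\mu|_{\sigma A_j})\leq\lambda\nu .
\end{equation}
Let $\sigma_j$ be equal to $\sigma$ on $A_j\cup\sigma A_j$ and to the identity elsewhere. Then $\sigma_0\in\mK$, and $\sigma_0\sigma_1\cdots\sigma_j\ra\sigma$ by dominated convergence. It remains to show that $\sigma_j\in\langle\mK,T\rangle$ for $j\geq1$.

By (\ref{small}) and (R2), there are Borel sets $A'\subseteq\{x:\pi Tx\neq\pi x\}$ and $A''\subseteq X_J$ such that
$$(\pi,\pi T)_*(\mu|_{A'})=p_*(\mu|_{A_j}),\qquad\pi_*(\mu|_{A''})=\pi_*(\mu|_{\sigma A_j}).$$
The sets $A'$ and $A''$ are disjoint. By (R1), there are three isomorphisms: from $A_j$ to $A'$ over $E_2$; from $\sigma A_j$ to $A''$ over $C$; and from $X\setminus(A_j\cup\sigma A_j)$ to $X\setminus(A'\cup A'')$ over $C$. Together they form an element $k\in\mK$. For $x\in A_j$,
$$\pi Tkx=\pi\sigma x\quad{\rm and}\quad\pi Tk\sigma x=\pi k\sigma x=\pi\sigma x .$$
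So the involution $(Tk)\sigma_j(Tk)^{-1}$ only exchanges points that lie in one cell, i.e. it belongs to $\mK$. $\Box$

\begin{proposition}\label{two}
Let $\alpha_0,\alpha_1\in\mA$. For every large integer $N$, there are $S_0,S_1\in\mG$ such that $[S_i]=\alpha_i/N$ and the closed subgroup $H$ generated by $S_0$ and $S_1$ contains $\mD$.
\end{proposition}

{\it Proof}. Cut $[0,1]$ into five equal intervals $J_1,\ldots,J_5$. We abbreviate $X_{J_i}$ to $X_i$, $\mK_{J_2\cup J_3}$ to $\mK_{23}$, and so on.

Choose currents $m_0$, $m_1$ with $\Phi(m_i)=\alpha_i$. Adding $s$ to $m_0$, we may assume that $m_0$ is full. For large $N$, realize $m_0/N$ by an element $T_0$ supported in $X_1$, and $m_1/N$ by an element $T_1$ supported in $X_5$. By Proposition \ref{pair}, applied to $\mK_{234}\simeq\mK$, there are $U\in\mK_{23}$ and $V\in\mK_{34}$ such that $\langle U^2,V^2\rangle$ is dense in $\mK_{234}$. Let $Q_{ij}\in\mK$ be the involution that exchanges $J_i$ and $J_j$ by translation in every cell. Put
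$$S_0:=T_0\,U\,Q_{45},\qquad S_1:=T_1\,V\,Q_{12}.$$
Then $[S_i]=[T_i]=\alpha_i/N$.

In each of the two products, the three factors have disjoint supports. So $S_0^2=T_0^2U^2$ and $S_1^2=T_1^2V^2$. The elements $T_0$ and $T_1$ commute with each other and with $\mK_{234}$. Therefore the groups $\langle S_0^2,S_1^2\rangle$ and $\langle U^2,V^2\rangle$ have the same commutator subgroup. It is dense in $\mK_{234}$, by Lemma \ref{K}.(3). Hence $H$ contains the three groups
$$\mK_{234},\qquad S_0\mK_{234}S_0^{-1}=\mK_{235},\qquad S_1\mK_{234}S_1^{-1}=\mK_{134}.$$
The alternating groups of two intersecting finite sets, each with at least three elements, generate the alternating group of their union. It follows that $H$ contains $\tau_P$ for all $\tau\in\Alt_{5l}$, $l\geq1$, and all Borel sets $P\subseteq C$. By Lemma \ref{K}, $\mK\subseteq H$.

In particular, $UQ_{45}\in H$, and so $T_0\in H$. The element $T_0$ has a full current and is the identity on $X_3$. By Proposition \ref{link}, $\mD\subseteq H$. $\Box$

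\begin{theorem}\label{rank}
\begin{enumerate}
\item $\rk(\mD)=2$.
\item $\rk(\mG)=\max\{2,1+\dim\mA\}$. In particular, $\mG$ is topologically finitely generated iff $\dim\mA<\infty$.
\end{enumerate}
\end{theorem}

{\it Proof}. 1. The group $\mD$ contains $\mK$, so it is not abelian and $\rk(\mD)\geq2$. Proposition \ref{two} with $\alpha_0=\alpha_1=0$ gives two topological generators.

2. Let $a:=\dim\mA$. The case $a=0$ is statement 1. If $a=\infty$ then any finitely many elements of $\mA$ lie in a proper closed subspace, and $\rk(\mG)=\infty$.

Let $1\leq a<\infty$. Any $a$ vectors of $\R^a$ either lie in a proper subspace or generate a discrete subgroup. So $\rk(\mG)\geq a+1$. By Kronecker's theorem, there are $\alpha_0,\ldots,\alpha_a\in\mA$ that generate a dense subgroup. The same is then true of $\alpha_0/N,\ldots,\alpha_a/N$, for every $N$. Take $N$, $S_0$ and $S_1$ from Proposition \ref{two}, and choose any elements $S_2,\ldots,S_a$ with $[S_i]=\alpha_i/N$. The closed subgroup generated by $S_0,\ldots,S_a$ contains $\mD$ and has dense image in $\mA$. So it is equal to $\mG$. $\Box$

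\section{The group $\mA$ for nilpotent groups and for Kazhdan groups}\label{NIL}

In this section, all the indices are found for two classes of acting groups, and the conjecture of Le Ma\^{\i}tre and Slutsky is deduced (Corollary \ref{conj}).

\medskip

{\bf Nilpotent Lie groups}. Let $G\neq1$ be a connected nilpotent Lie group that acts freely. Let $|g|$ be the distance from $g$ to $1$ in a right-invariant Riemannian metric. The quotient of $G/\overline{[G,G]}$ by its maximal torus is a vector group $\R^r$. Let $\theta:G\ra\R^r$ be the quotient map. Every continuous homomorphism $G\ra\R$ factors through $\theta$.

Identify $\R^r$, as a Euclidean space, with the orthogonal complement of $\ker(d\theta)$ in the Lie algebra of $G$. Then
\begin{equation}\label{theta}
|\theta(g)|\leq|g|,\qquad\theta(\exp v)=v,\qquad|\exp v|=|v|\qquad(g\in G,\ v\in\R^r).
\end{equation}
For $T\in\mG$, write $Tx=\rho_T(x)x$, and define the index map by
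$$\Ind(T):=\mE(\theta\circ\rho_T\,|\,\CI)\in L^1(X,\CI,\mu;\R^r).$$
It is a homomorphism, since $\rho_{ST}(x)=\rho_S(Tx)\rho_T(x)$ and $T$ preserves each invariant set. By (\ref{theta}), $\|\Ind(T)\|_{L^1}\leq\|T\|$.

Below we use the standard fact that a function which is invariant almost everywhere under each element of $G$ agrees almost everywhere with an $\CI$-measurable function.

\begin{lemma}\label{aver}
For each $b\in\Lip$, there is an $\CI$-measurable map $a:X\ra\R^r$ with $|a|\leq1$ such that $\ind_b(T)=\int_X\langle a,\Ind(T)\rangle\,d\mu$ for all $T\in\mG$.
\end{lemma}

{\it Proof}. The action is free, so the formula $\beta(g,x):=b(x,gx)$ identifies $\Lip$ with the set of Borel functions on $G\times X$ such that
$$\beta(gh,x)=\beta(g,hx)+\beta(h,x),\qquad|\beta(g,x)|\leq|g| .$$
Such a function is 1-Lipschitz in $g$, and its index is $T\mapsto\int\beta(\rho_T(x),x)\,d\mu$.

Let $G_1:=G$ and $G_{j+1}:=\overline{[G,G_j]}$, so that $G_j=1$ for large $j$. We modify $\beta$, without changing its index, by a downward induction on $j$. Suppose that $\beta$ vanishes on $G_{j+1}\times X$. For $z\in G_j$ and $g\in G$, we have $gz\in G_{j+1}zg$. Hence $\beta(gz,x)=\beta(zg,x)$, that is,
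\begin{equation}\label{cob}
\beta(g,zx)=\beta(g,x)+\beta(z,gx)-\beta(z,x).
\end{equation}
Let $\beta^z(g,x)$ be the common value of the two sides. The left side shows that $|\beta^z(g,x)|\leq|g|$ and that $\beta^z$ vanishes on $G_{j+1}\times X$. The right side shows that $\beta^z$ is a cocycle with the same index as $\beta$, because the function $\beta(z,\cdot)$ is bounded. Convex combinations of the functions $\beta^z$ have all these properties too.

The Alaoglu--Birkhoff ergodic theorem \cite{AB} says that, for a group of linear isometries of a Hilbert space, the closed convex hull of each orbit contains an invariant vector. Let $(g_i)$ be a dense sequence in $G$. Apply the theorem to the group $G_j$ and the vector
$$\bigl(2^{-i}(1+|g_i|)^{-1}\beta(g_i,\cdot)\bigr)_i\in\bigoplus_iL^2(X,\mu).$$
After passing to a subsequence, we obtain convex combinations $\beta_l$ of the functions $\beta^z$ such that, for each $i$, the sequence $\beta_l(g_i,\cdot)$ converges almost everywhere to a $G_j$-invariant element of $L^2$.

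Consider the set of $x$ such that $\beta_l(g,x)$ converges for all $g$. It is Borel and conull by the Lipschitz property, and it is $G$-invariant by the cocycle identity. Let $\beta'$ be the limit on this set and zero elsewhere. Then $\beta'\in\Lip$, it vanishes on $G_{j+1}\times X$, and every $\beta'(g,\cdot)$ is a $G_j$-invariant element of $L^2$. By dominated convergence, $\beta'$ has the same index as $\beta$.

Let $j\geq2$ and $z\in G_j$. By (\ref{cob}) for $\beta'$, the function $\beta'(z,\cdot)$ is $G$-invariant almost everywhere, so it equals $\mE(\beta'(z,\cdot)\,|\,\CI)$. The map $g\mapsto\mE(\beta'(g,\cdot)\,|\,\CI)$ is a continuous homomorphism to an abelian group, so it vanishes on $G_2\supseteq G_j$. Thus $\beta'(z,\cdot)=0$ almost everywhere. The expression $\beta'(z,gx)=\beta'(zg,x)-\beta'(g,x)$ is continuous in $(z,g)$. Hence the set of $x$ for which it vanishes on $G_j\times G$ is Borel, invariant and conull. Redefine $\beta'$ to be zero outside this set. Now $\beta'$ vanishes on $G_j\times X$, and the induction continues.

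At the last step, $j=1$, all the functions $\beta'(g,\cdot)$ are $G$-invariant almost everywhere. By continuity in $g$, the map $g\mapsto\beta'(g,x)$ is a continuous homomorphism for almost all $x$. So $\beta'(g,x)=\langle a(x),\theta(g)\rangle$ with an $\CI$-measurable map $a$, and $|a|\leq1$ by (\ref{theta}). The formula for $\ind_b$ follows. $\Box$

\begin{theorem}\label{nil}
For a free action of a connected nilpotent Lie group, the index map induces an isometric isomorphism $\mA\simeq L^1(X,\CI,\mu;\R^r)$. In particular, $\mD=\ker(\Ind)$.
\end{theorem}

{\it Proof}. The map $\Ind$ vanishes on $\mD$, so $\|\Ind(T)\|_{L^1}\leq\|[T]\|$. The opposite inequality follows from Theorem \ref{main}.(1) and Lemma \ref{aver}.

Let $v:X\ra\R^r$ be an invariant integrable Borel map. The bijection $T:x\mapsto\exp(v(x))\,x$ acts on almost every ergodic component as a single element of $G$, and so it preserves $\mu$. By (\ref{theta}), $T\in\mG$ and $\Ind(T)=v$. $\Box$

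\begin{corollary}\label{conj}
Suppose that the action in Theorem \ref{nil} has $n$ ergodic components, $1\leq n\leq\infty$. Then
$$\rk(\mG)=\begin{cases}rn+1&\text{if }r\geq1,\\ 2&\text{if }r=0.\end{cases}$$
In particular, the $L^1$ full group of a free measure-preserving flow with $n$ ergodic components has topological rank $n+1$.
\end{corollary}

{\it Proof}. The space $L^1(X,\CI,\mu;\R)$ has dimension $n$. Apply Theorem \ref{nil} and Theorem \ref{rank}. $\Box$

\medskip

{\bf Kazhdan groups}. We return to an arbitrary compatible norm and an arbitrary action with uncountable orbits.

\begin{theorem}\label{kazh}
If $G$ has property (T) then $\mG=\mD$ and $\rk(\mG)=2$.
\end{theorem}

{\it Proof}. Let $b\in\Lip$. The functions $x\mapsto b(x,g^{-1}x)$, $g\in G$, form a continuous 1-cocycle of $G$ with values in the real Hilbert space $L^2(X,\mu)$. By Delorme's theorem \cite[Theorem 2.12.4]{BHV}, this cocycle is a coboundary. So there is a Borel function $f\in L^2(X,\mu)$ such that $b(x,gx)=f(gx)-f(x)$ for almost all $(g,x)$.

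Let $X'$ be the conull set of those $x$ for which this equality holds for almost all $g$. If $x$ and $y=hx$ both lie in $X'$ then, for almost all $g$,
$$b(x,y)=b(x,ghx)-b(y,gy)=f(y)-f(x).$$
Hence $\ind_b(T)=\int(f\circ T-f)\,d\mu=0$ for all $T\in\mG$. Now apply Theorem \ref{main}.(1) and Theorem \ref{rank}. $\Box$

\end{document}
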